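\documentclass[3p]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[breaklinks,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\allowdisplaybreaks

\begin{document}

\begin{frontmatter}

\title{Kazdan-Warner equation with arbitrary sign-changing prescribed function:\\ existence beyond the Ding-Jost-Li-Wang condition}
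\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
\begin{align*}
 -\Delta u=\rho\left(\dfrac{he^{u}}{\int_{\Sigma}he^{u}}-1\right)
\end{align*}
on a closed Riemann surface of unit area. The smooth function $h$ is positive somewhere, and its zero set is arbitrary. For $\rho=8\pi$, Sun and Zhu found a minimizing solution under the Ding-Jost-Li-Wang condition $\Delta\ln h+8\pi-2K>0$ at the maximum points of $2\ln h^++A$, where $K$ is the Gaussian curvature and $A$ is the regular part of the Green function. We give existence criteria which cover the equality case and the reversed inequality, among them an index counting criterion valid in every genus. For $8\pi<\rho<16\pi$ we prove that a solution exists whenever $\set{h>0}$ is not contractible. Neither this topological assumption nor the bound $16\pi$ can be dropped. The proofs rest on a Trudinger-Moser inequality for the variance of $e^u$. It shows that, for $\rho<16\pi$, solutions of bounded energy can blow up only as $\rho\to8\pi$ and only at a point where $h>0$.
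\end{abstract}

\begin{keyword}
Kazdan-Warner equation \sep sign-changing prescribed function \sep existence \sep Morse theory
\MSC[2020] 35B33 \sep 35J20 \sep 58J05
\end{keyword}

\end{frontmatter}

\section{Introduction}

Throughout, $\Sigma$ is a closed connected Riemann surface with a conformal metric of unit area and Gaussian curvature $K$, and $h$ is a smooth function for which $\Sigma^+=\set{h>0}$ is nonempty. For $\rho>0$, the mean field equation
\begin{align}\label{eq:KW}
 -\Delta u=\rho\left(\dfrac{he^{u}}{\int_{\Sigma}he^{u}}-1\right)
\end{align}
is the Euler-Lagrange equation of
\begin{align*}
 J_{\rho}(u)=\dfrac{1}{2\rho}\int_{\Sigma}\abs{\nabla u}^2+\int_{\Sigma}u-\ln\int_{\Sigma}he^{u},\qquad u\in\cX=\set{u\in H^1(\Sigma):\int_\Sigma he^u>0}.
\end{align*}
By a solution we mean one that belongs to $\cX$. We call $u$ \emph{normalized} if $\int_\Sigma he^u=1$. Define the Green function $G$ and its regular part $A$ by
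\begin{align*}
 \Delta G(\cdot,p)=1-\delta_p,\qquad\int_\Sigma G(\cdot,p)=0,\qquad 8\pi G(x,p)=-4\ln d(x,p)+A(p)+o(1)\quad(x\to p).
\end{align*}
On $\Sigma^+$ we put
\begin{align*}
 \Phi=\ln h+\frac12A,\qquad \Lambda=-1-\ln\pi-\Phi,\qquad l=\Delta\ln h+8\pi-2K,
\end{align*}
and we write $\cC$ for the set of critical points of $\Phi$.

Kazdan and Warner \cite{KW} solved \eqref{eq:KW} for $\rho<8\pi$ by minimization. For $\rho=8\pi$ and $h>0$, Ding, Jost, Li and Wang \cite{DJLW97} obtained a minimizer when $l>0$ at the maximum points of $\Phi$. Yang and Zhu \cite{YZ} allowed $h\geq0$, and Sun and Zhu \cite{SZ} allowed $h$ to change sign; see also \cite{Zhu}. Solutions at $8\pi$ which need not minimize have been found in two settings. On the sphere there is the index counting theory of Chang and Yang \cite{CY}, extended to sign-changing functions by Han \cite{Han} and by Chang and Liu \cite{ChangLiu}. For positive $h$ on any surface there are the degree theory of Chen and Lin \cite{CL02,CL03} and the Morse theory at infinity of \cite{ABL,AB}; see \cite{AHWZ} for surfaces with boundary.

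For $\rho>8\pi$ and $h>0$ we refer to \cite{DJLW99,CL03,Dja}. For sign-changing $h$, De Marchis, L\'opez-Soriano and Ruiz \cite{DLR} proved compactness and existence results for $\rho\notin8\pi\mathbb N$. Their moving plane argument needs $\nabla h\neq0$ on $\set{h=0}$. This hypothesis is kept in the later papers \cite{Wu,PZ}, and it is known that blow-up can take place at degenerate zeros \cite{BGS}.

Here we treat the whole range $\rho<16\pi$ and assume nothing about the zero set. For $p\in\cC$ set
\begin{align}\label{eq:D}
 D(p)=\lim_{r\to0}\int_{\Sigma\setminus B_r(p)}\left(\frac{he^{8\pi G(\cdot,p)}}{\pi e^{\Phi(p)}}-\frac{\Delta e^{4\pi G(\cdot,p)}}{4\pi}\right).
\end{align}
We shall see that $D(p)=+\infty$ if $l(p)>0$, that $D(p)=-\infty$ if $l(p)<0$, and that $D(p)$ is finite if $l(p)=0$. Renormalized integrals of this type go back to Chang, Chen and Lin \cite{CCL}; see \cite{EF} for closed surfaces. We begin with the description of blow-up.

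\begin{theorem}\label{thm:blowup}
Let $u_n$ be normalized solutions of \eqref{eq:KW} with parameters $\rho_n\to\rho\in(0,16\pi)$, and assume $\sup_nJ_{\rho_n}(u_n)<\infty$. After passing to a subsequence, either $u_n$ converges smoothly, or the following holds: $\rho=8\pi$, $\lambda_n=\max_\Sigma u_n\to\infty$, $he^{u_n}\rightharpoonup\delta_p$ for some $p\in\cC\subset\Sigma^+$, $J_{\rho_n}(u_n)\to\Lambda(p)$, and
\begin{align}\label{eq:rate1}
 \rho_n-8\pi=\left(\frac{2l(p)}{h(p)}+o(1)\right)\lambda_ne^{-\lambda_n}.
\end{align}
If moreover $l(p)=0$ and $p$ is a nondegenerate critical point of $\Phi$, then
\begin{align}\label{eq:rate2}
 \rho_n-8\pi=\left(8e^{-\Phi(p)}D(p)+o(1)\right)e^{-\lambda_n}.
\end{align}
\end{theorem}

For $h>0$, formula \eqref{eq:rate1} is due to Chen and Lin \cite{CL02}. For sign-changing $h$ and $\rho_n\nearrow8\pi$ it is in \cite{SZ}. Both papers have a more precise remainder, which we do not need. The new point is the range $\rho_n>8\pi$. There the energy bound gives no direct control of $\int_\Sigma\abs he^{u_n}$, and large positive and negative masses could a priori cancel near $\set{h=0}$. Excluding this leads to the next result.

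\begin{theorem}\label{thm:super}
If $\Sigma^+$ is not contractible, then \eqref{eq:KW} has a solution for every $\rho\in(8\pi,16\pi)$.
\end{theorem}

We now turn to $\rho=8\pi$. Call $p\in\cC$ \emph{admissible} if $l(p)\neq0$, or if $p$ is a nondegenerate critical point and $D(p)\neq0$. Put
\begin{align*}
 \cC^-=\set{p\in\cC:D(p)<0}.
\end{align*}
If all critical points are admissible, then $\cC^-$ is open and closed in $\cC$. If $\cC^-$ is also compact, we let $\iota(h)$ be the total index of the vector field $\nabla\Phi$ in a small neighborhood of $\cC^-$. For a Morse function $\Phi$,
\begin{align*}
 \iota(h)=\#\set{\text{local extrema of $\Phi$ in }\cC^-}-\#\set{\text{saddle points of $\Phi$ in }\cC^-}.
\end{align*}
Our main result is the following.

\begin{theorem}\label{thm:main}
Equation \eqref{eq:KW} has a solution for $\rho=8\pi$ in each of the following cases.
\begin{enumerate}[(i)]
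\item $D(p)>0$ at some maximum point $p$ of $\Phi$. In this case $J_{8\pi}$ attains its infimum on $\cX$.
\item All points of $\cC$ are admissible, $\cC^-$ is compact, and $\iota(h)\neq1$.
\item All points of $\cC$ are admissible, $\cC^-=\cC$, and $\Sigma^+$ is not contractible.
\end{enumerate}
\end{theorem}

The existence theorem of \cite{DJLW97,SZ} is the case $D(p)=+\infty$ of (i). The case of finite $D(p)$ is the analogue of the criterion in \cite{CCL}. Parts (ii) and (iii) apply when $l<0$ at every maximum point. To our knowledge they are the first criteria of this kind for sign-changing $h$ in positive genus.

\begin{cor}\label{cor}
If $\Sigma^+$ is not contractible and $\Delta\ln h+8\pi-2K<0$ at all critical points of $\Phi$, then \eqref{eq:KW} has a solution for every $\rho\in(0,16\pi)$.
\end{cor}

\begin{rem}
On the flat torus $\mathbb R^2/\mathbb Z^2$ take $h=e^{\psi}\sin2\pi x_1\sin2\pi x_2$, where $\psi$ is any smooth function with $\Delta\psi<8\pi(\pi-1)$. Then $l<0$ everywhere in $\Sigma^+$, so the condition of \cite{SZ} holds at no point. The nodal lines cross, so \cite{DLR} does not apply. Since $\Sigma^+$ has two components, Corollary~\ref{cor} gives a solution for all $\rho\in(0,16\pi)$.
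\end{rem}

\begin{rem}
The compactness of $\cC^-$ in (ii) is automatic if $0$ is a regular value of $h$, or if $h$ is real analytic. Indeed $\abs{\nabla h}\leq Ch$ on $\cC$, and in the analytic case \L ojasiewicz's gradient inequality keeps such points away from $\set{h=0}$.
\end{rem}

\begin{rem}
Known examples (cf.\ \cite{BM}) show that the results are sharp. On the round sphere let $h=(1-x_3)^j(1+x_3)^{j+1}$. The Kazdan-Warner identity reads
\begin{align*}
 \int_{\mathbb S^2}\left[1-\left(2j+3-\frac{\rho}{4\pi}\right)x_3\right]he^u=0,
\end{align*}
so there is no solution for $8\pi(j+1)\leq\rho\leq8\pi(j+2)$. For $j=0$, $\Sigma^+$ is a disc, $\cC=\cC^-$ is one point and $\iota(h)=1$. Thus the topological assumptions in Theorems~\ref{thm:super} and \ref{thm:main} cannot be removed. For $j=1$, $\Sigma^+$ is an annulus, so Theorem~\ref{thm:super} fails at $\rho=16\pi$. For $\rho>16\pi$ we add nothing to \cite{DLR}.
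\end{rem}

\begin{rem}
Our main tool is Lemma~\ref{lem:var}, which bounds the variance of $e^u$ with essentially half of the Trudinger-Moser constant. Its proof builds on the improved inequality of Chen and Li \cite{ChenLiJGA} and on the scale invariant version of Malchiodi and Ruiz \cite{MR}. When we expand at the center of mass of $e^u$, the linear terms vanish, and the variance controls all errors in the Pohozaev identity. No separate estimate near $\set{h=0}$ is then needed. The other ingredients are adaptations of known methods: the min-max scheme of \cite{DJLW99}, the deformation lemma of Lucia \cite{Lucia}, and a finite dimensional reduction as in \cite{Bahri,AmBa,CL03,EF}.
\end{rem}

\section{Preliminary}

We work in the Hilbert space $\cH=H^1(\Sigma)/\mathbb R$ with $\norm u^2=\int_\Sigma\abs{\nabla u}^2$, and regard $\cX$ as an open subset of $\cH$. We write
\begin{align*}
 \bar u=\int_\Sigma u,\qquad Z(u)=\int_\Sigma he^{u-\bar u},\qquad N(\rho,b)=\set{u\in\cX:J_\rho(u)\leq b}.
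\end{align*}
Thus $J_\rho=\norm u^2/(2\rho)-\ln Z$. The set $N(\rho,b)$ is closed in $\cH$, because $Z\geq e^{-b}$ on it.

Around each $p\in\Sigma$ we use a conformal coordinate $z$, $\abs z<2r_0\leq1$, in which $z(p)=0$ and the metric is $e^{2\phi}\abs{\dif z}^2$ with $\phi(0)=0$, $\nabla\phi(0)=0$. All bounds on these charts are uniform in $p$, and $r_0$ is so small that they distort distances by a factor at most $2$. Let $D_r(p)=\set{\abs z<r}$, let $\Delta_0$ be the flat Laplacian, and let $R=G(\cdot,p)+\frac1{2\pi}\ln\abs z$. Using the symmetry of $G$ for the last identity, we have
\begin{align}\label{eq:R}
 \Delta_0\phi(0)=-K(p),\qquad\Delta_0R=e^{2\phi},\qquad8\pi R(0)=A(p),\qquad8\pi\nabla R(0)=\tfrac12\nabla A(p).
\end{align}

We use the Trudinger-Moser inequalities \cite{Moser,Fontana} on $\Sigma$ and on Euclidean discs $B$:
\begin{align}\label{eq:TM}
 \ln\int_\Sigma e^{u-\bar u}\leq\frac{\norm u^2}{16\pi}+C,\qquad\ln\frac1{\abs B}\int_Be^w\leq\frac1{16\pi}\int_B\abs{\nabla w}^2+C\quad\left(w\in H^1_0(B)\right).
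\end{align}
They imply that $u\mapsto e^u$ is compact from $H^1$ into every $L^s$, $s<\infty$. This has the following consequence.
\begin{enumerate}[(C)]
\item[(C)] If $u_n$ is bounded in $\cH$, $Z(u_n)\geq c>0$, $\rho_n\to\rho>0$ and $\nabla J_{\rho_n}(u_n)\to0$, then a subsequence converges to a critical point of $J_\rho$. For normalized solutions the convergence is smooth.
\end{enumerate}
For $\rho<8\pi$ the sets $N(\rho,b)$ are bounded. Hence $J_\rho$ satisfies the Palais-Smale condition and has a minimizer.

Fix a smooth embedding $\Sigma\subset\mathbb R^k$. The center of mass and the variance of $e^u$ are
\begin{align*}
 m(u)=\frac{\int_\Sigma xe^u}{\int_\Sigma e^u}\in\mathbb R^k,\qquad V(u)=\int_\Sigma\abs{x-m(u)}^2e^u=\frac{1}{2\int_\Sigma e^u}\iint_{\Sigma\times\Sigma}\abs{x-y}^2e^{u(x)+u(y)}.
\end{align*}

\begin{lem}\label{lem:var}
For every $\sigma\in(0,16\pi)$ there is a constant $C_\sigma$ such that
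\begin{align*}
 \ln V(u)\leq\frac1{2\sigma}\norm u^2+\bar u+C_\sigma,\qquad u\in H^1(\Sigma).
\end{align*}
\end{lem}

\begin{proof}
Assume $\bar u=0$ and put $E=\norm u^2$. Let $u_r(x)$ be the mean of $u$ over the coordinate circle $\partial D_r(x)$. The trace and Cauchy-Schwarz inequalities give, for $0<r<s\leq r_0$,
\begin{align}\label{eq:circle}
 \abs{u_{r_0}(x)}\leq C\sqrt E,\qquad\abs{u_r(x)-u_s(x)}^2\leq\frac{\ln(s/r)}{2\pi}\int_{D_s(x)\setminus D_r(x)}\abs{\nabla u}^2.
\end{align}
On $D_{2r}(x)$, split $u$ into a harmonic function and a function in $H^1_0$. The harmonic part is at most $u_{2r}(x)+C\sqrt E$ on $D_r(x)$. By \eqref{eq:TM},
\begin{align}\label{eq:localTM}
 \ln\int_{D_r(x)}e^u\leq2\ln r+u_{2r}(x)+\frac1{16\pi}\int_{D_{2r}(x)}\abs{\nabla u}^2+C\left(1+\sqrt E\right).
\end{align}

For $j\geq0$ let $\delta_j=2^{-j}\operatorname{diam}\Sigma$ and $r=c\delta_j$, where $c>0$ is a small fixed constant. Using a maximal $r/2$-separated set $\set{x_Q}$, partition $\Sigma$ into Borel sets $Q\subset D_r(x_Q)$. Call $Q$ and $Q'$ partners if they contain points whose distance lies in $(\delta_j/2,\delta_j]$. Each $Q$ has at most $C$ partners.

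If $Q,Q'$ are partners, the discs $D_{2r}(x_Q)$ and $D_{2r}(x_{Q'})$ are disjoint. Name them so that the first carries the smaller Dirichlet energy, say $E_1$. Put $s=\min\set{r_0,4\delta_j}$, so that $2r<s\leq Cr$, and let $E_2$ be the energy of $u$ in $D_{r_0}(x_Q)\setminus D_s(x_Q)$. This possibly empty annulus meets neither disc. Hence
\begin{align*}
 2E_1+E_2\leq E.
\end{align*}
Let $T=\ln(1/r)$ and $\epsilon\in(0,1)$. From \eqref{eq:circle} and \eqref{eq:localTM},
\begin{align*}
 \ln\int_Qe^u&\leq-2T+\frac{E_1}{16\pi}+\sqrt{\frac{TE_2}{2\pi}}+C\left(1+\sqrt E\right)\\
 &\leq(2-\epsilon)T+\frac{E_1}{16\pi}+\frac{E_2}{8\pi(4-\epsilon)}+C\left(1+\sqrt E\right)\leq(2-\epsilon)T+\ln M,
\end{align*}
where $\ln M=\frac{E}{8\pi(4-\epsilon)}+C(1+\sqrt E)$. Thus any two partners satisfy
\begin{align*}
 \delta_j^2\int_Qe^u\int_{Q'}e^u\leq C\delta_j^\epsilon M\left(\int_Qe^u+\int_{Q'}e^u\right).
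\end{align*}
Summing over the partners and then over $j$ gives $V(u)\leq C_\epsilon M$. It remains to choose $\epsilon$ with $8\pi(4-\epsilon)>2\sigma$.
\end{proof}

\begin{lem}\label{lem:center}
Let $u\in\cX$ be normalized. For each $\sigma<16\pi$ there are $C,\gamma>0$, independent of $u$, such that
\begin{align}\label{eq:Vsmall}
 V(u)\leq C\exp\left(J_\sigma(u)-\gamma\norm u^2\right).
\end{align}
There is also $\epsilon_0>0$ with the following property. If $V(u)<\epsilon_0$, the point $\beta(u)\in\Sigma$ nearest to $m(u)$ is unique, depends continuously on $u$, lies in $\Sigma^+$, and satisfies
\begin{align}\label{eq:Taylor}
 \abs{\int_\Sigma fe^u-f(\beta(u))\int_\Sigma e^u}\leq C\norm f_{C^2}V(u),\qquad f\in C^2(\Sigma).
\end{align}
\end{lem}

\begin{proof}
Since $J_\sigma(u)=\norm u^2/(2\sigma)+\bar u$, estimate \eqref{eq:Vsmall} is Lemma~\ref{lem:var} with a larger value of $\sigma$. Next, $\int_\Sigma e^u\geq1/\max h$, so $\operatorname{dist}(m(u),\Sigma)^2\leq V(u)\max h$. Hence $m(u)$ lies in a thin tubular neighborhood of $\Sigma$. Extend $f$ to $\mathbb R^k$, with comparable $C^2$ norm, so that it is constant on the normal fibers of this neighborhood. Expand the extension at $m(u)$. The linear term integrates to zero against $e^u$, which proves \eqref{eq:Taylor}. Taking $f=h$ we get
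\begin{align}\label{eq:hbeta}
 h(\beta(u))\int_\Sigma e^u=1+O(V(u)).
\end{align}
So $h(\beta(u))>0$ when $\epsilon_0$ is small.
\end{proof}

\begin{lem}\label{lem:quant}
Let $u_n$ be normalized solutions with parameters $\rho_n\to\rho>0$. Assume that $\norm{u_n}\to\infty$ and that $\sup_nJ_\sigma(u_n)<\infty$ for some $\sigma<16\pi$. Then for some $\gamma>0$,
\begin{align}\label{eq:quant}
 \abs{\rho_n-8\pi}\leq Ce^{-\gamma\norm{u_n}^2}.
\end{align}
Moreover $\bar u_n\to-\infty$, and with $p_n=\beta(u_n)$ we have $u_n-\bar u_n-\rho_nG(\cdot,p_n)\to0$ uniformly on $\Sigma\setminus D_r(p_n)$ for every fixed $r$.
\end{lem}

\begin{proof}
We have $\bar u_n=J_\sigma(u_n)-\norm{u_n}^2/(2\sigma)\to-\infty$. Write $\varepsilon_n=e^{-\gamma\norm{u_n}^2}$, where $\gamma>0$ may decrease from line to line. By \eqref{eq:Vsmall}, $V(u_n)=O(\varepsilon_n)$. Then \eqref{eq:Taylor} and \eqref{eq:hbeta} give
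\begin{align}\label{eq:dirac}
 \int_\Sigma\psi he^{u_n}=\psi(p_n)+O\left(\varepsilon_n\norm\psi_{C^2}\right).
\end{align}
Let $\chi_n$ be a cutoff function supported in $D_{r/2}(p_n)$ and equal to $1$ on $D_{r/4}(p_n)$. By \eqref{eq:Taylor}, $(1-\chi_n)e^{u_n}$ is $O(\varepsilon_n)$ in $L^1$. By \eqref{eq:TM}, its $L^2$ norm is at most $Ce^{C\norm{u_n}^2}$. By interpolation it is $O(\varepsilon_n)$ in $L^s$ for some $s>1$. Now
\begin{align*}
 u_n(x)-\bar u_n=\rho_n\int_\Sigma G(x,\cdot)\chi_nhe^{u_n}+\rho_n\int_\Sigma G(x,\cdot)(1-\chi_n)he^{u_n}.
\end{align*}
By \eqref{eq:dirac}, the first term is $\rho_nG(x,p_n)+O(\varepsilon_n)$ in $C^1(\Sigma\setminus D_r(p_n))$. The second is $O(\varepsilon_n)$ in $W^{2,s}\subset H^1\cap C^0$. Hence
\begin{align}\label{eq:outside}
 u_n-\bar u_n-\rho_nG(\cdot,p_n)=O(\varepsilon_n)\quad\text{in }\left(H^1\cap C^0\right)\left(\Sigma\setminus D_r(p_n)\right).
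\end{align}

In the coordinate centered at $p_n$, the function $y=u_n-\rho_nR$ solves
\begin{align}\label{eq:y}
 -\Delta_0y=\rho_nk_ne^y,\qquad k_n=he^{2\phi+\rho_nR}.
\end{align}
Take $X=\chi(\abs z)z$, with $\chi=1$ on $[0,r_0/2]$ and $\chi=0$ on $[r_0,\infty)$. Multiplying \eqref{eq:y} by $X\cdot\nabla y$ gives the Pohozaev identity
\begin{align*}
 \int\abs z\chi'(\abs z)\left((\partial_ry)^2-\tfrac12\abs{\nabla y}^2\right)\dif z=-\rho_n\int\operatorname{div}(k_nX)e^y\dif z.
\end{align*}
By \eqref{eq:outside}, $\nabla y=-\frac{\rho_n}{2\pi}\frac z{\abs z^2}+O(\varepsilon_n)$ in $L^2$ on the support of $\chi'$. So the left side is $-\rho_n^2/(4\pi)+O(\varepsilon_n)$. The right side is $-\rho_n\int_\Sigma f_ne^{u_n}$, where $f_n=e^{-2\phi-\rho_nR}\operatorname{div}(k_nX)$ is bounded in $C^2(\Sigma)$ and $f_n(p_n)=2h(p_n)$. By \eqref{eq:Taylor} and \eqref{eq:hbeta} it equals $-2\rho_n+O(\varepsilon_n)$. This proves \eqref{eq:quant}.
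\end{proof}

We also need two topological lemmas. The first is a version of Lucia's deformation lemma \cite{Lucia}.

\begin{lem}\label{lem:deform}
Let $0<\rho'<\rho$ and $a<b$. If no $J_\sigma$ with $\sigma\in[\rho',\rho]$ has a critical point in $S=\set{a\leq J_\rho\leq b}$, then $N(\rho,a)$ is a retract of $N(\rho,b)$.
\end{lem}

\begin{proof}
The vectors $\nabla J_\sigma(u)=u/\sigma-\nabla\ln Z(u)$, $\sigma\in[\rho',\rho]$, form a segment. Its point $\xi(u)$ of least norm is continuous in $u$ and satisfies $\langle\nabla J_\sigma(u),\xi(u)\rangle\geq\norm{\xi(u)}^2$. By (C), $\norm\xi$ is bounded away from zero on bounded subsets of $S$. A partition of unity gives a locally Lipschitz field $W$ near $S$ with $\norm W\leq2\norm\xi$ and $\langle\nabla J_\sigma,W\rangle\geq\frac12\norm\xi^2$ for $\sigma=\rho,\rho'$.

Both $J_\rho$ and $J_{\rho'}$ decrease along the flow of $-W$. While an orbit $u(s)$ stays in $S$,
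\begin{align*}
 \left(\frac1{2\rho'}-\frac1{2\rho}\right)\norm{u(s)}^2=J_{\rho'}(u(s))-J_\rho(u(s))\leq J_{\rho'}(u(0))-a.
\end{align*}
So the orbit is bounded, and it reaches $\set{J_\rho=a}$ transversally in finite time. Stopping it there defines the retraction.
\end{proof}

\begin{lem}\label{lem:contract}
The set $\cX$ is contractible. If $\rho<8\pi$, every nonempty $N(\rho,b)$ is contractible within $N(\rho,b')$ for some $b'\geq b$.
\end{lem}

\begin{proof}
Fix a normalized $v\in\cX$. For normalized $u$ put $u_s=\ln\left((1-s)e^u+se^v\right)$, $s\in[0,1]$. Then $u_s$ is normalized and lies between $u$ and $v$, and $\nabla u_s$ is pointwise a convex combination of $\nabla u$ and $\nabla v$. By dominated convergence, $(s,u)\mapsto u_s$ is continuous in $H^1$. On $N(\rho,b)$ we have $\norm u\leq C$ and $\bar u\leq b$. Therefore $J_\rho(u_s)=\norm{u_s}^2/(2\rho)+\bar u_s$ is bounded above.
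\end{proof}

\section{Proof of Theorem \ref{thm:blowup}}

We first study $J_\rho$ near a family of concentrating functions. Fix a compact set $\cK\subset\Sigma^+$. All estimates are uniform for $p\in\cK$ and small $t>0$. We abbreviate $G=G(\cdot,p)$, $d=d(\cdot,p)$, $L=\ln(1/t)$ and $\tau=\pi e^{\Phi(p)}$, and define
\begin{align*}
 \Gamma=e^{-4\pi G},\qquad q=\Gamma\left(1+4\pi\abs{\nabla G}^2\right)=\frac{\Gamma^2}{4\pi}\Delta\Gamma^{-1},\qquad U=U_{p,t}=-2\ln(t+\Gamma),\qquad\theta=\frac{\Gamma}{t+\Gamma}.
\end{align*}
In the coordinate $z$ we have $\Gamma=\abs z^2/P$ with $P=e^{4\pi R}$, and
\begin{align}\label{eq:q}
 qe^{2\phi+8\pi R}=\frac1{4\pi}\left(4P-4z\cdot\nabla P+\abs z^2\Delta_0P\right).
\end{align}
Thus $\Gamma$ and $q$ are smooth in $(x,p)$, $\Gamma$ is comparable to $d^2$, and $q>0$. At $z=0$ the right side of \eqref{eq:q} equals $e^{A(p)/2}/\pi$, and its gradient and Laplacian vanish. Put
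\begin{align*}
 f=h/\tau-q,\qquad\tilde f=fe^{2\phi+8\pi R}.
\end{align*}
The integrand in \eqref{eq:D} is $f\Gamma^{-2}$, and near $p$ the measure with this density is $\tilde f\abs z^{-4}\dif z$. By \eqref{eq:R},
\begin{align}\label{eq:f}
 \tilde f(0)=0,\qquad\nabla\tilde f(0)=\frac{e^{A(p)/2}}\pi\nabla\Phi(p),\qquad\Delta_0\tilde f(0)=\frac4\pi\alpha(p),\qquad\text{where }\alpha=\frac{e^{A/2}}4\left(l+\abs{\nabla\Phi}^2\right).
\end{align}
From $\nabla U=8\pi\theta\nabla G$ and $\nabla\theta=-4\pi\theta(1-\theta)\nabla G$ we obtain the exact equation
\begin{align}\label{eq:U}
 -\Delta U=8\pi(\mu-1),\qquad\mu=\mu_{p,t}=t(t+q)e^U\leq\frac{Ct}{(t+d^2)^2}.
\end{align}
In particular $\mu$ is a probability density. We use the same letter for the measure.

\begin{lem}\label{lem:energy}
There is a smooth function $\omega$ on $\Sigma^+$ such that
\begin{align}\label{eq:JU}
 J_{8\pi}(U_{p,t})=\Lambda(p)-t\left(\alpha(p)L+\omega(p)\right)+O\left(t^2L^2\right),
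\end{align}
and the remainder keeps its order after $t\partial_t$ or $\nabla_p$ is applied. For $p\in\cC$, the limit \eqref{eq:D} exists and equals $\lim_{t\to0}\left(\alpha(p)L+\omega(p)\right)$. Moreover
\begin{align}\label{eq:EU}
 \norm U^2=16\pi L+O(1),\qquad t\partial_t\norm U^2=-16\pi+O(tL),\qquad\nabla_p\norm U^2=O(1).
\end{align}
\end{lem}

\begin{proof}
Let $\psi=\ln(1+\Gamma/t)-\theta$. Then $\psi(p)=0$ and $\nabla\psi=-4\pi\theta^2\nabla G$. Testing the equation of $G$ with $\psi$ gives $\norm U^2=16\pi\int_\Sigma\psi$. Since $t\partial_t\psi=-\theta^2$ and $\nabla_p\psi=-4\pi\theta^2\nabla_pG$, we get \eqref{eq:EU}. We also get
\begin{align*}
 J_{8\pi}(U)=c-\ln\left(t\int_\Sigma he^U\right),\qquad c=-\int_\Sigma\theta-\int_\Sigma\ln(t+\Gamma).
\end{align*}
Put $a=t^2\int_\Sigma e^U$ and $S=\int_\Sigma fe^U$. Then $t\partial_tc=-a$, and $c\to-1$ as $t\to0$. Since $\int_\Sigma\mu=1$, we have $t\int_\Sigma he^U=\tau(1-a+tS)$. Hence
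\begin{align}\label{eq:exact}
 J_{8\pi}(U)=\Lambda(p)-\int_0^ta(p,s)\frac{\dif s}s-\ln(1-a+tS).
\end{align}

Let $g$ be smooth in $(x,p)$. By the Morse lemma with parameters, the image under $\Gamma$ of the measure with density $g$ has, for small $r\geq0$, a density $g^*(p,r)$ which is smooth in $(p,r)$. It satisfies $g^*(p,0)=\pi e^{A(p)/2}g(p)$. Inserting the Taylor expansion of $g^*$ in $\int g^*(p,r)(t+r)^{-2}\dif r$, we find
\begin{align*}
 \int_\Sigma ge^U=\frac{g^*(p,0)}t+\partial_rg^*(p,0)L+g_1(p)+O(tL).
\end{align*}
Here $g_1$ is smooth, and the remainder is stable under $t\partial_t$ and $\nabla_p$. With $g=1$ and $g=f$ this gives
\begin{align*}
 a=\pi e^{A(p)/2}t+O(t^2L),\qquad S=\partial_rf^*(p,0)L+\omega(p)+O(tL),
\end{align*}
which defines $\omega$. The two contributions of $a$ to \eqref{eq:exact} cancel at order $t$. So \eqref{eq:JU} holds with $\partial_rf^*(p,0)$ in place of $\alpha(p)$.

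To identify this coefficient, note that $\int_{\set{\Gamma>r}}f\Gamma^{-2}=\partial_rf^*(p,0)\ln(1/r)+O(1)$. On the other hand, \eqref{eq:f} and polar coordinates give $\int_{\Sigma\setminus D_s(p)}f\Gamma^{-2}=2\alpha(p)\ln(1/s)+O(1)$. The sets $\set{\Gamma<e^{-A(p)/2}s^2}$, $D_s(p)$ and $B_s(p)$ differ by regions of area $O(s^3)$, on which $f\Gamma^{-2}=O\left(\abs{\nabla\Phi(p)}s^{-3}+s^{-2}\right)$. Hence $\partial_rf^*(p,0)=\alpha(p)$. For $p\in\cC$ it also follows that $D(p)=\lim_{r\to0}\int_{\set{\Gamma>r}}f\Gamma^{-2}$. If $\alpha(p)\neq0$, this limit is infinite with the sign of $\alpha(p)$. If $\alpha(p)=0$, then $f^*=O(r^2)$, and the limit equals $\lim_{t\to0}S=\omega(p)$ by dominated convergence.
\end{proof}

In local coordinates for $p$, let $\partial$ stand for any of $t\partial_t,\sqrt t\,\partial_{p_1},\sqrt t\,\partial_{p_2}$. Denote the corresponding derivatives of $U$ by $Y_0,Y_1,Y_2$, and their span in $\cH$ by $T_{p,t}$. The derivatives of order $j\geq1$ of $\Gamma$ in $(x,p)$ are $O\left((t+d^2)^{1-j/2}\right)$. Therefore
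\begin{align}\label{eq:symbol}
 \abs{\nabla\partial^jU}\leq\frac{C_j\sqrt t}{t+d^2},\qquad\norm{\partial^jU}\leq C_j\qquad(j\geq1).
\end{align}
Use the variable $y=z/\sqrt{te^{A(p)/2}}$, and identify $\mathbb R^2\cup\set\infty$ with $\mathbb S^2$. As $t\to0$, $\mu$ tends to the round probability measure $\mu_0=\pi^{-1}(1+\abs y^2)^{-2}\dif y$. The $Y_i$ tend, modulo constants, to a basis of the first spherical harmonics. By \eqref{eq:symbol} their gradients converge strongly in $L^2$. In particular the Gram matrix of the $Y_i$ is uniformly invertible.

\begin{lem}\label{lem:weight}
Write $\hat w=w-\int_\Sigma w\dif\mu$. Then
\begin{align}\label{eq:weight}
 \int_\Sigma e^{\abs{\hat w}}\dif\mu\leq Ce^{C\norm w^2},\qquad\norm{\hat w}_{L^s(\mu)}\leq C_s\norm w\quad(1\leq s<\infty).
\end{align}
If $t$ is small and $w\perp T_{p,t}$, then $\int_\Sigma\hat w^2\dif\mu\leq\frac1{20\pi}\norm w^2$.
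\end{lem}

\begin{proof}
Cut $\Sigma$ into the disc $\set{\abs z<\sqrt t}$, the annuli $\set{2^{j-1}\sqrt t\leq\abs z<2^j\sqrt t}$ with $2^j\sqrt t\leq r_0$, and the remaining region, which takes the next index. On the $j$-th piece, $\mu$ is at most $C4^{-j}$ times the normalized area. By \eqref{eq:circle} and the Poincar\'e and trace inequalities, the mean $w_j$ of $w$ on this piece satisfies
\begin{align*}
 \abs{w_j-w_0}\leq C\sqrt j\norm w\leq j+C\norm w^2.
\end{align*}
The Trudinger-Moser inequality, after scaling, bounds the average of $e^{\abs{w-w_j}}$ on the piece by $Ce^{C\norm w^2}$. Summing over $j$ gives the first estimate with $w-w_0$ in place of $\hat w$. The $L^s$ bounds for $w-w_0$ follow by homogeneity. They allow us to replace $w_0$ by $\int_\Sigma w\dif\mu$.

Now let $t_n\to0$, $w_n\perp T_{p_n,t_n}$ and $\norm{w_n}=1$. In the variable $y$, a subsequence of $\hat w_n$ converges weakly in $H^1_{loc}$ to some $w\in H^1(\mathbb S^2)$ with $\int\abs{\nabla w}^2\leq1$. The $L^4$ bound and the tightness of the measures give $\int w\dif\mu_0=0$ and $\int\hat w_n^2\dif\mu\to\int w^2\dif\mu_0$. Also, $w$ is orthogonal to the first spherical harmonics. The next eigenvalue of the sphere of unit area is $24\pi$, so $\int w^2\dif\mu_0\leq\frac1{24\pi}$. This proves the last assertion.
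\end{proof}

Put
\begin{align*}
 \kappa=\frac1{2\rho}-\frac1{16\pi},\qquad B(p,t)=\alpha(p)(L-1)+\omega(p),\qquad\epsilon_1=\sqrt t\abs{\nabla\Phi(p)}+t^{2/3}+\abs\kappa\sqrt L,\qquad\epsilon_2=\sqrt t+\abs\kappa\sqrt L,
\end{align*}
so that $J_\rho=J_{8\pi}+\kappa\norm\cdot^2$.

\begin{prop}\label{prop:red}
There are $\eta,t_0>0$ with the following properties.
\begin{enumerate}[(a)]
\item The map $(p,t,w)\mapsto U_{p,t}+w$, defined for $p\in\operatorname{int}\cK$, $t<t_0$, $w\perp T_{p,t}$ and $\norm w<\eta$, is a diffeomorphism onto an open subset of $\cX$. If $t_n\to0$, $x_n\to p\in\operatorname{int}\cK$ and $\norm{u_n-U_{x_n,t_n}}\to0$, then $u_n$ lies in this subset for large $n$, and its coordinates satisfy $p_n\to p$ and $t_n'/t_n\to1$.
\item Suppose $\abs\kappa L<t_0$. On the fiber over $(p,t)$, the functional $J_\rho$ is at most $\Lambda(p)+1$ and is uniformly strictly convex. It has there a unique critical point $w(p,t)$, and $\norm{w(p,t)}\leq C\epsilon_1\leq\eta/4$. The function $F(p,t)=J_\rho(U_{p,t}+w(p,t))$ is smooth, $F=\Lambda(p)+O(tL+\abs\kappa L)$, and
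\begin{align}\label{eq:dF}
 t\partial_tF=-16\pi\kappa-tB(p,t)+O(\epsilon_1\epsilon_2),\qquad\nabla_pF=-\nabla\Phi(p)+O\left(\epsilon_1\epsilon_2/\sqrt t\right).
\end{align}
\end{enumerate}
\end{prop}

\begin{proof}
Let $\nu=he^U/\int_\Sigma he^U$, and write $\nu=(1+\zeta)\mu$. Then $\int_\Sigma\zeta\dif\mu=0$, and $1+\zeta$ is proportional to $h/(t+q)$. By \eqref{eq:f},
\begin{align*}
 \abs{\frac h{t+q}-\tau}\leq C\left(t+\abs{\nabla\Phi(p)}d+d^2\right).
\end{align*}
With \eqref{eq:U} this gives
\begin{align}\label{eq:zeta}
 \abs\zeta\leq C,\qquad\norm\zeta_{L^{3/2}(\mu)}\leq C\left(\sqrt t\abs{\nabla\Phi(p)}+t^{2/3}\right).
\end{align}
By \eqref{eq:weight}, $\abs{\int_\Sigma e^{\hat w}\dif\nu-1}\leq\frac12$ for $\norm w\leq\eta$ if $\eta$ is small. So $U+w\in\cX$, and \eqref{eq:U} yields
\begin{align}\label{eq:Jw}
 J_\rho(U+w)=J_{8\pi}(U)+\kappa\norm{U+w}^2+\frac1{16\pi}\norm w^2-\ln\int_\Sigma e^{\hat w}\dif\nu.
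\end{align}

(a) By \eqref{eq:symbol} and the bound on the Gram matrix, the inverse function theorem applies with uniform constants near each $(p,t,0)$, in the parameters $(p/\sqrt t,\ln t)$. It therefore suffices to check that $t,t'\to0$ and $\norm{U_{p,t}-U_{p',t'}}\to0$ force $t'/t\to1$ and $d(p,p')/\sqrt t\to0$.

Test \eqref{eq:U} with compactly supported functions of the variable $y$ attached to $(p,t)$. We find that $\mu_{p',t'}$ tends vaguely to $\mu_0$ in this variable. If $t'/t\to0$, $t'/t\to\infty$ or $d(p,p')/\sqrt t\to\infty$ along a subsequence, the bound in \eqref{eq:U} would make the limit zero or a point mass. Hence these parameters subconverge, and the limit is the corresponding translate and dilate of $\mu_0$. It equals $\mu_0$ only in the asserted case.

(b) By \eqref{eq:Jw} and \eqref{eq:weight}, the second and third derivatives of $J_\rho$ are uniformly bounded in the ball of radius $\eta$ about $U$. At $U$ we have
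\begin{align*}
 J_\rho'(U)w&=2\kappa\langle U,w\rangle-\int_\Sigma\hat w\zeta\dif\mu,\\
 J_\rho''(U)(v,w)&=\frac1\rho\langle v,w\rangle-\int_\Sigma\hat v\hat w\dif\nu+\int_\Sigma\hat v\dif\nu\int_\Sigma\hat w\dif\nu.
\end{align*}
By \eqref{eq:EU}, \eqref{eq:weight} and \eqref{eq:zeta},
\begin{align}\label{eq:J12}
 \norm{J_\rho'(U)}\leq C\epsilon_1,\qquad J_\rho''(U)(v,w)=\frac1{8\pi}\langle v,w\rangle-\int_\Sigma\hat v\hat w\dif\mu+O\left(\epsilon_2\norm v\norm w\right).
\end{align}
Lemma~\ref{lem:weight} now gives the uniform convexity on the fibers, if first $\eta$ and then $t_0$ is chosen small. The assertions on $w(p,t)$, on the values of $J_\rho$ and on the value of $F$ follow from this and from Lemma~\ref{lem:energy}. Smoothness follows from the implicit function theorem.

Let $Y=\partial U$. Differentiating \eqref{eq:U} gives $-\Delta Y=8\pi\left(Y+\partial\ln(t(t+q))\right)\mu$, where $\partial\ln(t(t+q))$ is a constant plus $O(\sqrt t)$. Testing with $\hat v$ and using \eqref{eq:J12}, we obtain
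\begin{align*}
 J_\rho''(U)(Y,v)=O\left(\epsilon_2\norm v\right)\quad\text{for all }v\in\cH.
\end{align*}
For $w=w(p,t)$, the gradient $\nabla J_\rho(U+w)$ lies in $T_{p,t}$ and has norm $O(\epsilon_1)$. The component of $\partial w$ in $T_{p,t}$ is also $O(\epsilon_1)$, since $\langle\partial w,Y_i\rangle=-\langle w,\partial Y_i\rangle$. Therefore
\begin{align*}
 \partial F=J_\rho'(U+w)(Y+\partial w)=J_\rho'(U)Y+J_\rho''(U)(Y,w)+O(\epsilon_1^2)=\partial\left[J_\rho(U)\right]+O(\epsilon_1\epsilon_2).
\end{align*}
Now \eqref{eq:dF} follows from Lemma~\ref{lem:energy}, whose remainders are absorbed by the stated errors.
\end{proof}

When $\abs\kappa\leq t^{3/4}$, the estimates \eqref{eq:dF} take the form
\begin{align}\label{eq:dF2}
 t\partial_tF=-16\pi\kappa-tB(p,t)+O\left(t\abs{\nabla\Phi(p)}+t^{7/6}\right),\qquad\abs{\nabla_pF+\nabla\Phi(p)}\leq C_1\sqrt t.
\end{align}
We also record the following fact. Suppose $p\in\cC$, and either $l(p)\neq0$ or $p$ is nondegenerate. Then
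\begin{align}\label{eq:BD}
 p_n\to p,\quad t_n\to0,\quad\abs{\nabla\Phi(p_n)}=O\left(\sqrt{t_n}\right)\quad\Longrightarrow\quad B(p_n,t_n)\to D(p).
\end{align}
This is clear if $l(p)\neq0$. Otherwise $d(p_n,p)=O(\sqrt{t_n})$, so $\alpha(p_n)\ln t_n\to0$ and the limit is $\omega(p)=D(p)$.

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
If $\norm{u_n}$ is bounded along a subsequence, (C) gives the first alternative. Assume $\norm{u_n}\to\infty$. For $\sigma\in(\rho,16\pi)$ and large $n$ we have $J_\sigma(u_n)\leq J_{\rho_n}(u_n)\leq C$. So Lemma~\ref{lem:quant} applies and gives $\rho=8\pi$ and $\kappa_n\norm{u_n}^2\to0$. Hence $J_{8\pi}(u_n)\leq C$, and \eqref{eq:TM} gives $\int_\Sigma e^{u_n}\leq C$. By \eqref{eq:hbeta}, $h(\beta(u_n))\geq c>0$. Along a subsequence, $\beta(u_n)\to p\in\Sigma^+$. By \eqref{eq:dirac}, $he^{u_n}\rightharpoonup\delta_p$, and so $\lambda_n\to\infty$.

In the coordinate centered at $p$, the functions $y_n=u_n-\rho_nR$ solve $-\Delta_0y_n=V_ne^{y_n}$ with $V_n=\rho_nhe^{2\phi+\rho_nR}$. On a small closed disc about $p$, the $V_n$ converge smoothly to a positive function, and $\int e^{y_n}\leq C$. By Lemma~\ref{lem:quant}, the oscillation of $y_n$ on the boundary is bounded, and $y_n\to-\infty$ locally uniformly away from $p$. Let $x_n$ be a maximum point of $y_n$ in the disc, and $z_n$ its coordinate. Under these hypotheses, Li's estimate \cite[Theorem 0.3]{Li} states that
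\begin{align*}
 y_n(z)-y_n(z_n)+2\ln\left(1+\tfrac18V_n(z_n)e^{y_n(z_n)}\abs{z-z_n}^2\right)
\end{align*}
is uniformly bounded in the disc. The solutions of $-\Delta_0y=e^y$ in $\mathbb R^2$ with $\int e^y<\infty$ are the standard bubbles \cite{ChenLiDuke}. Hence this expression also tends to zero uniformly where $e^{y_n(z_n)}\abs{z-z_n}^2$ is bounded.

Note that $u_n(x_n)=\lambda_n+o(1)$. With $\tau=\pi e^{\Phi(p)}$, put
\begin{align*}
 t_n=e^{-\lambda_n}/\tau,\qquad w_n=u_n-U_{x_n,t_n}-\ln(t_n/\tau),\qquad\mu_n=\mu_{x_n,t_n}.
\end{align*}
By the above, $w_n$ is uniformly bounded in the disc and tends to zero on $B_{M\sqrt{t_n}}(x_n)$ for each fixed $M$. Its oscillation outside the disc is bounded, so $\abs{w_n}\leq C$ on $\Sigma$. Since $he^{u_n}=\frac h{\tau(t_n+q)}e^{w_n}\mu_n$, with $q$ taken at the pole $x_n$, we get $he^{u_n}-\mu_n\to0$ in $L^1$. Hence
\begin{align*}
 \norm{w_n}^2=\int_\Sigma w_n\left(\rho_nhe^{u_n}-8\pi\mu_n-\rho_n+8\pi\right)\to0.
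\end{align*}

By \eqref{eq:EU}, $\kappa_n\ln t_n\to0$. Apply Proposition~\ref{prop:red} with any compact neighborhood $\cK\subset\Sigma^+$ of $p$. It gives $u_n=U_{p_n,t_n'}+w(p_n,t_n')$ in $\cH$, where $(p_n,t_n')$ is a critical point of $F$, $p_n\to p$ and $t_n'/t_n\to1$. Write $t=t_n'$ and $L=\ln(1/t)$. The first equation in \eqref{eq:dF} gives $\abs{\kappa_n}\leq C(tL+\kappa_n^2L)$, and thus
\begin{align}\label{eq:kappa}
 \abs{\kappa_n}\leq CtL.
\end{align}
So \eqref{eq:dF2} applies, and $\abs{\nabla\Phi(p_n)}\leq C_1\sqrt t$. In particular $p\in\cC$ and $J_{\rho_n}(u_n)=F(p_n,t)\to\Lambda(p)$. Since $16\pi\kappa_n=(8\pi-\rho_n)/\rho_n$, the first equation in \eqref{eq:dF2} becomes
\begin{align*}
 \rho_n-8\pi=\rho_nt\left(B(p_n,t)+o(1)\right).
\end{align*}
Here $t=(1+o(1))e^{-\lambda_n}/\tau$ and $B(p_n,t)=(\alpha(p)+o(1))\lambda_n$. As $8\pi\alpha(p)/\tau=2l(p)/h(p)$, this is \eqref{eq:rate1}. Formula \eqref{eq:rate2} follows from \eqref{eq:BD}.
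\end{proof}

\section{Proof of Theorem \ref{thm:super}}\label{sec:super}

We prove a little more: \emph{there is $b\in\mathbb R$ such that, for every $\rho\in(8\pi,16\pi)$, the functional $J_\rho$ has a critical point in $N(\rho,b)$.}

\begin{proof}
The manifold $\Sigma^+$ is not contractible. Hence for some $j\geq0$ there is a continuous map $g:\mathbb S^j\to\Sigma^+$ which does not extend to the closed ball $\mathbb B^{j+1}$. Put $g_t(s)=U_{g(s),t}$. By Lemma~\ref{lem:energy}, $g_t$ takes values in $\cX$ and $J_{8\pi}\circ g_t\leq C$ for all $t\leq t_1$, if $t_1$ is small. By Lemma~\ref{lem:contract}, $g_{t_1}$ extends to a map $\mathbb B^{j+1}\to\cX$, and $J_{8\pi}$ is bounded on its compact image. Attaching the collar formed by the $g_{t'}$ with $t\leq t'\leq t_1$, we find $b$ such that every $g_t$ extends to a map $\mathbb B^{j+1}\to N(8\pi,b)$.

Fix $\rho\in(8\pi,16\pi)$. Then $N(8\pi,b)\subset N(\rho,b)$. By Lemma~\ref{lem:center}, there is $a<b$ such that $\beta$ maps $N(\rho,a)$ continuously into $\Sigma^+$. Since $\kappa<0$, \eqref{eq:EU} shows that $g_t$ takes values in $N(\rho,a)$ for small $t$. Also $e^U/\int_\Sigma e^U\rightharpoonup\delta_p$, so $\beta\circ g_t\to g$ uniformly. Thus $\beta\circ g_t$ is homotopic to $g$ in $\Sigma^+$ for small $t$. If $N(\rho,a)$ were a retract of $N(\rho,b)$, then $\beta\circ g_t$, and hence $g$, would extend to a map $\mathbb B^{j+1}\to\Sigma^+$. This is impossible.

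By Lemma~\ref{lem:deform}, there are $\rho_n\to\rho$ and critical points $u_n\in N(\rho,b)$ of $J_{\rho_n}$. Since $\rho\neq8\pi$, Lemma~\ref{lem:quant} with $\sigma=\rho$ shows that $\norm{u_n}$ is bounded. By (C), a subsequence converges to a critical point of $J_\rho$ in $N(\rho,b)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of (i)]
By Lemma~\ref{lem:energy}, $\inf_\cX J_{8\pi}<\Lambda(p)=\min\Lambda$. Let $\rho_n\nearrow8\pi$, and let $u_n$ be a normalized minimizer of $J_{\rho_n}$. Since $J_{\rho_n}$ decreases pointwise to $J_{8\pi}$, we have $J_{\rho_n}(u_n)\to\inf_\cX J_{8\pi}$. This rules out the second alternative of Theorem~\ref{thm:blowup}. So a subsequence converges to a minimizer.
\end{proof}

\begin{proof}[Proof of (iii)]
Take $\rho_n\searrow8\pi$ and the solutions $u_n\in N(\rho_n,b)$ found in Section~\ref{sec:super}. If they blew up at $p\in\cC=\cC^-$, then \eqref{eq:rate1} or \eqref{eq:rate2} would give $\rho_n<8\pi$ for large $n$. So a subsequence converges to a solution.
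\end{proof}

\begin{proof}[Proof of (ii)]
We assume that there is no solution for $\rho=8\pi$ and show that $\iota(h)=1$. Choose an open set $\Omega$ with $\overline\Omega\subset\Sigma^+$ and $\cC\cap\overline\Omega=\cC^-\subset\Omega$. Apply Proposition~\ref{prop:red} to a compact neighborhood $\cK$ of $\overline\Omega$. Fix $b$ such that
\begin{align*}
 b>\Lambda+2\ \text{ on }\overline\Omega,\qquad b>\inf_\cX J_{4\pi},\qquad e^{-b}\neq\int_\Sigma h.
\end{align*}
Below, $\rho\in(4\pi,8\pi)$ is close to $8\pi$, so that $\kappa>0$ is small.

\emph{Step 1: the index of the reduced function.}
By \eqref{eq:BD} and the compactness of $\overline\Omega$, there are $t_1,c_0>0$ such that
\begin{align*}
 p\in\overline\Omega,\quad t\leq t_1,\quad\abs{\nabla\Phi(p)}\leq C_1\sqrt t\quad\Longrightarrow\quad p\in\Omega\ \text{ and }\ B(p,t)\leq-c_0.
\end{align*}
We take $t_1$ so small that $F$ is defined whenever $t\leq t_1$ and $\kappa\leq t^{3/4}$. We also require that the error in the first equation of \eqref{eq:dF2} be at most $c_0t/2$ at the points above. Put $\cB=\Omega\times(\kappa^{4/3},t_1)$, and consider on $\overline\cB$ the vector fields
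\begin{align*}
 (1-s)\left(\nabla_pF,\partial_tF\right)+s\left(-\nabla\Phi,t-t_1/2\right),\qquad s\in[0,1].
\end{align*}
At a zero, \eqref{eq:dF2} gives $\abs{\nabla\Phi(p)}\leq C_1\sqrt t$, so $p\notin\partial\Omega$. At such a point with $t=t_1$ we have $t\partial_tF\geq-16\pi\kappa+c_0t_1/2>0$. For $t=\kappa^{4/3}$ we have $t\partial_tF=-16\pi t^{3/4}+O(tL)<0$. Hence no field of this family vanishes on $\partial\cB$. In dimension two, $\nabla\Phi$ and $-\nabla\Phi$ have the same index. So the total index of $\nabla F$ in $\cB$ equals $\iota(h)$.

\emph{Step 2: location of the critical points.}
We claim that for every $b'\geq b$ there is $\rho(b')<8\pi$ with the following property. If $\rho(b')\leq\rho<8\pi$, then every critical point of $J_\rho$ in $N(\rho,b')$ has the form $U_{p,t}+w(p,t)$ with $(p,t)\in\cB$. In particular its energy is less than $b-1$.

Suppose not, and take counterexamples $u_n$ with $\rho_n\nearrow8\pi$. Since there is no solution at $8\pi$, Theorem~\ref{thm:blowup} shows that a subsequence blows up at some $p\in\cC$. The point $p$ is admissible and $\rho_n<8\pi$, so $p\in\cC^-\subset\Omega$. The proof of that theorem gives $u_n=U_{p_n,t_n}+w(p_n,t_n)$ with $p_n\to p$ and $t_n\to0$. By \eqref{eq:kappa}, $\kappa_n<t_n^{3/4}$. Thus $(p_n,t_n)\in\cB$ for large $n$, a contradiction.

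\emph{Step 3: the sublevel set is contractible.}
Let $\rho_0=\rho(b)$. By Lemma~\ref{lem:contract}, $N(\rho_0,b)$ is contractible within some $N(\rho_0,b')$. Fix $\rho<8\pi$ with $\rho\geq\max\set{\rho_0,\rho(b')}$, close enough to $8\pi$ for Step 1 to apply. Consider the inclusions
\begin{align}\label{eq:incl}
 N(\rho_0,b)\subset N(\rho,b)\subset N(\rho,b').
\end{align}
The second is a homotopy equivalence, because $J_\rho$ satisfies the Palais-Smale condition and has no critical value in $[b,b']$.

For the first, define on $\set{Z>e^{-b}}$
\begin{align*}
 \mathcal R(u)=\frac{\norm u^2}{2\left(b+\ln Z(u)\right)}.
\end{align*}
Since $Z(0)\neq e^{-b}$, we have $N(\sigma,b)=\set{\mathcal R\leq\sigma}$ for all $\sigma>0$. If $\mathcal R(u)=\sigma>0$, then
\begin{align*}
 J_\sigma(u)=b,\qquad\nabla\mathcal R(u)=\frac{\sigma}{b+\ln Z(u)}\nabla J_\sigma(u).
\end{align*}
The set $\set{\rho_0\leq\mathcal R\leq\rho}$ is closed and bounded in $\cH$. By Step 2 and (C), $\norm{\nabla\mathcal R}$ is bounded away from zero on it. So the gradient flow of $\mathcal R$ deforms $N(\rho,b)$ onto $N(\rho_0,b)$.

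The composite in \eqref{eq:incl} is therefore a homotopy equivalence, and it is also null-homotopic. Hence $N(\rho,b)$ is contractible.

\emph{Step 4: counting.}
The critical set of $F$ in $\cB$ is compact by Step 1. So there is $g\in C_c^\infty(\cB)$, arbitrarily small in $C^2$, such that $F+g$ is a Morse function on $\cB$. Let $\chi$ be a cutoff function with $\chi=1$ on $[0,\eta/2]$ and $\chi=0$ on $[3\eta/4,\infty)$. In the coordinates of Proposition~\ref{prop:red} put
\begin{align*}
 \tilde J=J_\rho+\chi(\norm w)g(p,t),
\end{align*}
and let $\tilde J=J_\rho$ elsewhere. For small $g$ we have $\set{\tilde J\leq b}=N(\rho,b)$.

By the uniform convexity on the fibers, the derivative of $\tilde J$ along the fibers is bounded away from zero where $\norm w\geq\eta/2$. Where $\norm w\leq\eta/2$, its norm is at least $c\norm{w-w(p,t)}$. This has two consequences. First, $\tilde J$ satisfies the Palais-Smale condition. Second, in view of Step 2, its critical points in $N(\rho,b)$ are exactly the points $U_{p,t}+w(p,t)$ with $(p,t)\in\cB$ critical for $F+g$. The Hessian is positive definite along the fibers, so these points are nondegenerate and have the same Morse indices as for $F+g$.

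By the Morse relations \cite[Chapter I, Theorem 4.3]{Chang}, the sum of $(-1)^{\mathrm{index}}$ over these points is the Euler characteristic of $N(\rho,b)$, which is $1$ by Step 3. The same sum is the total index of $\nabla(F+g)$ in $\cB$, which is $\iota(h)$ by Step 1. Thus $\iota(h)=1$.
\end{proof}

Corollary~\ref{cor} follows from minimization for $\rho<8\pi$, from Theorem~\ref{thm:main}(iii) for $\rho=8\pi$, and from Theorem~\ref{thm:super} for $8\pi<\rho<16\pi$.

\begin{thebibliography}{99}

\bibitem{AB} M. Ahmedou, M. Ben Ayed, Morse inequalities at infinity for a resonant mean field equation, arXiv:2101.12611.

\bibitem{ABL} M. Ahmedou, M. Ben Ayed, M. Lucia, On a resonant mean field type equation: a ``critical point at infinity'' approach, Discrete Contin. Dyn. Syst. 37 (2017), 1789--1818.

\bibitem{AHWZ} M. Ahmedou, Z. Hu, H. Wang, L. Zhang, Morse theory and topological degree for resonant mean field equations on Riemann surfaces with boundary, arXiv:2610.41760.

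\bibitem{AmBa} A. Ambrosetti, M. Badiale, Variational perturbative methods and bifurcation of bound states from the essential spectrum, Proc. Roy. Soc. Edinburgh Sect. A 128 (1998), 1131--1161.

\bibitem{Bahri} A. Bahri, Critical points at infinity in some variational problems, Pitman Res. Notes Math. Ser. 182, Longman, 1989.

\bibitem{BM} D. Bartolucci, A. Malchiodi, An improved geometric inequality via vanishing moments, with applications to singular Liouville equations, Comm. Math. Phys. 322 (2013), 415--452.

\bibitem{BGS} F. Borer, L. Galimberti, M. Struwe, ``Large'' conformal metrics of prescribed Gauss curvature on surfaces of higher genus, Comment. Math. Helv. 90 (2015), 407--428.

\bibitem{Chang} K.-C. Chang, Infinite dimensional Morse theory and multiple solution problems, Birkh\"auser, 1993.

\bibitem{ChangLiu} K.-C. Chang, J.-Q. Liu, On Nirenberg's problem, Internat. J. Math. 4 (1993), 35--58.

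\bibitem{CCL} S.-Y. A. Chang, C.-C. Chen, C.-S. Lin, Extremal functions for a mean field equation in two dimension, in: Lectures on partial differential equations, Int. Press, 2003, 61--93.

\bibitem{CY} S.-Y. A. Chang, P. C. Yang, Prescribing Gaussian curvature on $S^2$, Acta Math. 159 (1987), 215--259.

\bibitem{CL02} C.-C. Chen, C.-S. Lin, Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces, Comm. Pure Appl. Math. 55 (2002), 728--771.

\bibitem{CL03} C.-C. Chen, C.-S. Lin, Topological degree for a mean field equation on Riemann surfaces, Comm. Pure Appl. Math. 56 (2003), 1667--1727.

\bibitem{ChenLiDuke} W. Chen, C. Li, Classification of solutions of some nonlinear elliptic equations, Duke Math. J. 63 (1991), 615--622.

\bibitem{ChenLiJGA} W. Chen, C. Li, Prescribing Gaussian curvatures on surfaces with conical singularities, J. Geom. Anal. 1 (1991), 359--372.

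\bibitem{DLR} F. De Marchis, R. L\'opez-Soriano, D. Ruiz, Compactness, existence and multiplicity for the singular mean field problem with sign-changing potentials, J. Math. Pures Appl. 115 (2018), 237--267.

\bibitem{DJLW97} W. Ding, J. Jost, J. Li, G. Wang, The differential equation $\Delta u=8\pi-8\pi he^u$ on a compact Riemann surface, Asian J. Math. 1 (1997), 230--248.

\bibitem{DJLW99} W. Ding, J. Jost, J. Li, G. Wang, Existence results for mean field equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 16 (1999), 653--666.

\bibitem{Dja} Z. Djadli, Existence result for the mean field problem on Riemann surfaces of all genuses, Commun. Contemp. Math. 10 (2008), 205--220.

\bibitem{EF} P. Esposito, P. Figueroa, Singular mean field equations on compact Riemann surfaces, Nonlinear Anal. 111 (2014), 33--65.

\bibitem{Fontana} L. Fontana, Sharp borderline Sobolev inequalities on compact Riemannian manifolds, Comment. Math. Helv. 68 (1993), 415--454.

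\bibitem{Han} Z.-C. Han, Prescribing Gaussian curvature on $S^2$, Duke Math. J. 61 (1990), 679--703.

\bibitem{KW} J. L. Kazdan, F. W. Warner, Curvature functions for compact 2-manifolds, Ann. of Math. 99 (1974), 14--47.

\bibitem{Li} Y. Y. Li, Harnack type inequality: the method of moving planes, Comm. Math. Phys. 200 (1999), 421--444.

\bibitem{Lucia} M. Lucia, A deformation lemma with an application to a mean field equation, Topol. Methods Nonlinear Anal. 30 (2007), 113--138.

\bibitem{MR} A. Malchiodi, D. Ruiz, New improved Moser-Trudinger inequalities and singular Liouville equations on compact surfaces, Geom. Funct. Anal. 21 (2011), 1196--1217.

\bibitem{Moser} J. Moser, A sharp form of an inequality by N. Trudinger, Indiana Univ. Math. J. 20 (1971), 1077--1092.

\bibitem{PZ} W. Park, L. Zhang, Synchronized solutions for Liouville systems with sign-changing coefficients, arXiv:2609.32812.

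\bibitem{SZ} L. Sun, J. Zhu, Existence of Kazdan-Warner equation with sign-changing prescribed function, arXiv:2012.12840.

\bibitem{Wu} L. Wu, A complementary result on a singular mean field equation with a sign-changing potential function, arXiv:2408.00036.

\bibitem{YZ} Y. Yang, X. Zhu, A remark on a result of Ding-Jost-Li-Wang, Proc. Amer. Math. Soc. 145 (2017), 3953--3959.

\bibitem{Zhu} X. Zhu, Another remark on a result of Ding-Jost-Li-Wang, arXiv:2212.09943.

\end{thebibliography}

\end{document}
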